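\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vector fields with many invariant lines]
{On a differential constraint for vector fields with many invariant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the plane polynomial vector fields of degree $n$ with more than $(2+\eps)n$ invariant lines all satisfy one algebraic differential equation, which depends on $\eps$ but not on $n$. The constant $2$ is optimal. This gives the growth rate in the problem of Art\'es, Gr\"unbaum and Llibre, up to $\eps$, outside a nowhere dense set of vector fields. We do not settle the unrestricted problem.
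\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\kk$ be an algebraically closed field and $S:=\kk[x_1,\dots,x_r]$, where $r\geq 2$. A polynomial vector field is a derivation $\theta=\sum_i P_i\partial_{x_i}$ of $S$, and its degree is $\max_i\deg P_i$. An irreducible hypersurface $g=0$ is \emph{invariant} if $\theta(g)\in Sg$. Our main case is that of invariant lines in the plane. There we write $\theta=P\partial_x+Q\partial_y$ and, if $P\neq0$, we call $Q/P$ the \emph{slope} of $\theta$.

Denote by $\alpha(n)$ the largest number of real invariant lines of a real plane vector field of degree $n$ that has finitely many of them. The following bounds are classical.

\begin{theorem}(Art\'es--Gr\"unbaum--Llibre, \cite{AGL})
\label{thm:AGL}
For $n\geq2$ one has $2n+1\leq\alpha(n)\leq 3n-1$. Moreover $\alpha(5)=14$.
\end{theorem}

The upper bound comes from a determinant, the \emph{extactic polynomial}, which is available in every dimension.

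\begin{theorem}(\cite{P, LM})
\label{thm:extactic}
Let $\theta$ have degree $n\geq1$. The equation of every invariant hyperplane divides $\det(\theta^j(x_i))_{1\leq i,j\leq r}$. If this determinant is not zero, there are at most $\binom{r+1}{2}(n-1)+r$ invariant hyperplanes.
\end{theorem}

The problem left open by Theorem \ref{thm:AGL} is to find the growth of $\alpha(n)$, and in particular to decide whether $\alpha(n)=(2+o(1))n$. Over $\C$ the bound $3n-1$ is attained for every $n\geq 2$, see Example \ref{ex:fermat}. So an algebraic bound with a leading constant below $3$ must have exceptions. We show that the constant can be brought arbitrarily close to $2$, and that the exceptions, of all degrees at once, are solutions of a single differential equation.

To state this we need some notation. For a rational function $p$, write its Taylor expansion as $p(x+X)=\sum_\gamma p_\gamma(x)X^\gamma$, and call $j^sp:=(p_\gamma)_{|\gamma|\leq s}$ its \emph{$s$-jet}. Jets of tuples are taken componentwise.

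\begin{theorem}
\label{thm:plane}
For every $\eps>0$ there are an integer $s$ and a non-zero polynomial $\Psi$ with integer coefficients that have the following property. If a plane vector field in characteristic zero, of any degree $n\geq1$ and with slope $p$, has more than $(2+\eps)n$ invariant lines, then $\Psi(j^sp)=0$ identically.
\end{theorem}

Thus an open condition on finitely many Taylor coefficients, at one point, lowers the bound $3n-1$ to $(2+\eps)n$ in every degree. The essential point is that $s$ and $\Psi$ do not depend on $n$.

We deduce Theorem \ref{thm:plane} from a statement on arbitrary tuples of polynomials, which holds in all dimensions and all characteristics.

\begin{definition}
\label{def:special}
Let $F=(F_1,\dots,F_q)\in S^q$ and $D\geq1$. An irreducible hypersurface $g=0$ of degree at most $D$ is \emph{$D$-special} for $F$ if there are $u_1,\dots,u_q\in S$ of degree at most $D$, not all divisible by $g$, such that
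$$
u_1F_1+\dots+u_qF_q\in Sg.
$$
We write $\sigma_D(F)$ for the sum, possibly infinite, of the degrees of these hypersurfaces.
\end{definition}

An invariant hypersurface of degree at most $D$ of a vector field is $D$-special for $(P_1,\dots,P_r)$, with $u_i=\partial g/\partial x_i$. In Section \S\ref{sec:auxiliary} we prove our main result.

\begin{theorem}
\label{thm:main}
Fix $r\geq2$, $q\geq 1$, $D\geq1$ and $\eps>0$. There are an integer $s$ and a non-zero homogeneous polynomial $\Phi$, with coprime integer coefficients, such that for every $\kk$, every $n$ and every $F\in S^q$ with components of degree at most $n$,
$$
\Phi(j^sF)\neq0\quad\Longrightarrow\quad \sigma_D(F)\leq(q+\eps)n.
$$
\end{theorem}

For vector fields this replaces the leading constant $\binom{r+1}{2}$ of Theorem \ref{thm:extactic} by $r+\eps$. No non-zero polynomial in the jets gives a constant below $q$, see Proposition \ref{prop:optimal}.

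Section \S\ref{sec:lines} contains the applications. The first one concerns the function $\alpha$. Let $\Omega\subset\R^r$ be a closed ball. For a set $\mathcal W$ of vector fields on $\Omega$, let $\alpha_{\mathcal W}(n)$ be the supremum of the number of real invariant hyperplanes, taken over the real polynomial vector fields of degree at most $n$ whose restriction to $\Omega$ lies in $\mathcal W$.

\begin{theorem}
\label{thm:dense}
For every $\eps>0$ there are an integer $s$ and a dense open set $\mathcal U\subset C^s(\Omega,\R^r)$ with the following property. For each non-empty open $\mathcal W\subset\mathcal U$ there is a constant $c$ such that
$$
r(n-c)\leq\alpha_{\mathcal W}(n)\leq(r+\eps)n\quad\text{for all } n\geq c.
$$
\end{theorem}

These results fall short of determining $\alpha(n)$. We do not classify the solutions of $\Psi=0$, and we do not improve the unconditional bound $\alpha(n)\leq3n-1$. What we prove is that every real vector field which violates the bound $(2+\eps)n$ is among those solutions.

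The method has a long history in other settings. Constructing an auxiliary polynomial by linear algebra, with a law of large numbers to count the conditions, is the method of Roth \cite{R}. Weighted coordinates that vary from place to place are used in this way by Faltings and W\"ustholz \cite{FW}. Auxiliary differential polynomials occur in the work of Osgood \cite{O}, and probabilistic estimates for jets of high order in that of Demailly \cite{De}. Our contribution is the local computation of Lemma \ref{lemma:local}, which gives the weights attached to an invariant hypersurface, and the sharp bound that follows from it.

\section{Preliminaries}
\label{sec:preliminaries}

We fix $r,q,D$ and an integer $s\geq1$, and set
$$
B:=\binom{s+r}{r},\qquad M:=qB,\qquad \nu:=(q+1)\binom{D+r}{r}.
$$
The $s$-jet of $F\in S^q$ has $M$ entries. If the components of $F$ have degree at most $n$, then so do these entries. Hence, for $\Phi$ homogeneous of degree $M$,
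\begin{equation}
\label{eq:degree}
\deg\Phi(j^sF)\leq Mn.
\end{equation}

We will need an estimate for the number of monomials of small weight. When variables $T_1,\dots,T_M$ have weights $w_1,\dots,w_M$, the weight of the monomial $\prod_i T_i^{e_i}$ is $\sum_i e_iw_i$.

\begin{lemma}
\label{lemma:count}
Assume that $0\leq w_i\leq s+1$ and $\sum_iw_i=B$. Let $0<\delta<1$. Among the monomials of degree $M$ in $T_1,\dots,T_M$, the proportion of those of weight less than $(1-\delta)B$ is at most
$$
4M\exp\Big(-\frac{\delta^2B}{4(s+1)}\Big).
$$
\end{lemma}

\begin{proof}
Let $A$ be the number of these monomials and let $\lambda>0$. The sum of $2^{-\text{degree}}e^{-\lambda\cdot\text{weight}}$ over all monomials equals $\prod_i(1-e^{-\lambda w_i}/2)^{-1}$. Therefore
$$
A\leq 4^Me^{\lambda(1-\delta)B}\prod_i(2-e^{-\lambda w_i})^{-1}.
$$
For $u\geq0$ the derivative of $\log(2-e^{-u})$ is $1/(2e^u-1)$. This function is convex, so it lies above its tangent $1-2u$ at the origin. Integrating, we get $\log(2-e^{-u})\geq u-u^2$. Since $\sum_iw_i^2\leq(s+1)B$, it follows that
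$$
A\leq4^M\exp\big(-\lambda\delta B+\lambda^2(s+1)B\big).
$$
Take $\lambda=\delta/(2s+2)$, and divide by the number of all monomials of degree $M$, which is $\frac12\binom{2M}{M}\geq4^M/(4M)$.
\end{proof}

Next we introduce coordinates on the space of jets, adapted to a hypersurface. Let $\OO$ be a commutative ring, $X=(X_1,\dots,X_r)$, $X'=(X_1,\dots,X_{r-1})$ and $\m:=(X_1,\dots,X_r)\subset\OO[[X]]$. We identify $(\OO[[X]]/\m^{s+1})^q$ with $\OO^M$ by taking coefficients.

Consider polynomials $h,v_1,\dots,v_q\in\OO[X]$ of degree at most $D$, normalized so that
\begin{equation}
\label{eq:normal}
\frac{\partial h}{\partial X_r}(0)=1,\qquad v_q(0)=1.
\end{equation}
The constant term $t:=h(0)$ is arbitrary. Given $G_1,\dots,G_{q-1}\in\OO[X]$ and $L\in\OO[X',Z]$, all of degree at most $s$, define
$$
\Lambda(G_1,\dots,G_{q-1},L):=\Big(G_1,\dots,G_{q-1},\ \frac{L(X',h)-\sum_{i<q}v_iG_i}{v_q}\Big)\bmod\m^{s+1}.
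$$
This is a linear map $\OO^M\to\OO^M$. The entries of its matrix are universal polynomials over $\Z$ in the coefficients of $h,v_1,\dots,v_q$. We call these coefficients the \emph{parameters}; there are at most $\nu$ of them. The entries have degree at most $2s$ in the parameters. Indeed, the numerator has degree at most $s$ in them, and so does $\sum_{j\leq s}(1-v_q)^j$, which is the inverse of $v_q$ modulo $\m^{s+1}$.

\begin{definition}
\label{def:weights}
On the source of $\Lambda$, the coefficient of $(X')^\beta Z^0$ in $L$ has \emph{weight} $s+1-|\beta|$. All the other coefficients of $L$, and those of $G_1,\dots,G_{q-1}$, have weight $0$.
\end{definition}

The sum of the weights is the number of pairs $(\beta,j)$ with $j\geq0$ and $|\beta|+j\leq s$, which is $B$. So Lemma \ref{lemma:count} applies to them.

\section{Auxiliary differential polynomials}
\label{sec:auxiliary}

We keep the notation of Section \S\ref{sec:preliminaries}. The next lemma explains the choice of weights.

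\begin{lemma}
\label{lemma:local}
Let $G\in\OO[X]^q$ satisfy $\sum_iv_iG_i\in h\OO[X]$. Then there is $\tau\in\OO^M$ such that $\Lambda(\tau)=G\bmod\m^{s+1}$ and each coordinate of $\tau$ of weight $w$ lies in $t^w\OO$.
\end{lemma}

\begin{proof}
Put $U:=h-t$. By \eqref{eq:normal}, $\OO[[X]]=\OO[[X',U]]$ and $\m=(X',U)$. Write
$$
R:=\sum_iv_iG_i=(U+t)K,\qquad K=\sum_{\beta,j}K_{\beta,j}(X')^\beta U^j.
$$
The coefficients of $R$ in the same coordinates are $R_{\beta,j}=tK_{\beta,j}+K_{\beta,j-1}$, where $K_{\beta,-1}=0$. Set
$$
L(X',Z):=\sum_{|\beta|+j\leq s}R_{\beta,j}(X')^\beta(Z-t)^j.
$$
Then $\deg L\leq s$ and $L(X',h)\equiv R$ modulo $\m^{s+1}$. Let $\tau$ consist of $L$ and the truncations of $G_1,\dots,G_{q-1}$ in degree $s$. By the definition of $\Lambda$, we have $\Lambda(\tau)=G\bmod\m^{s+1}$.

Finally, fix $\beta$ and let $J:=s-|\beta|$. The coefficient of $(X')^\beta Z^0$ in $L$ is the telescoping sum
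$$
\sum_{j=0}^{J}(tK_{\beta,j}+K_{\beta,j-1})(-t)^j=(-1)^Jt^{J+1}K_{\beta,J},
$$
and $J+1$ is its weight.
\end{proof}

In \eqref{eq:normal} we singled out the variable $X_r$ and the index $q$. Permuting variables and indices gives $qr$ versions of $\Lambda$, one for each choice. We regard each of them as a matrix over the ring of integer polynomials in its parameters.

\begin{prop}
\label{prop:existence}
Let $0<\delta<1$ and assume that
\begin{equation}
\label{eq:s}
4qrM(2sM+1)^\nu<\exp\Big(\frac{\delta^2B}{4(s+1)}\Big).
\end{equation}
Then there is a non-zero form $\Phi$ of degree $M$ in $M$ variables, with coprime integer coefficients, such that for each version of $\Lambda$ all the monomials that occur in $\Phi\circ\Lambda$ have weight at least $(1-\delta)B$.
\end{prop}

\begin{proof}
Treat the $E:=\binom{2M-1}{M}$ coefficients of $\Phi$ as unknowns. The composite $\Phi\circ\Lambda$ is again a form of degree $M$ in $M$ variables. Each of its coefficients is a polynomial of degree at most $2sM$ in the parameters, and depends linearly on the unknowns. Its identical vanishing thus amounts to at most $(2sM+1)^\nu$ homogeneous linear equations over $\Z$.

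We impose these equations for all the monomials of weight less than $(1-\delta)B$ and all the versions of $\Lambda$. By Lemma \ref{lemma:count}, their number is at most
$$
qr\,(2sM+1)^\nu\cdot4M\exp\Big(-\frac{\delta^2B}{4(s+1)}\Big)\cdot E,
$$
which is less than $E$ by \eqref{eq:s}. So there is a non-zero rational solution, and we scale it to have coprime integer entries.
\end{proof}

\begin{prop}
\label{prop:divisibility}
Let $\Phi$ be as in Proposition \ref{prop:existence} and $m:=\lceil(1-\delta)B\rceil$. If $g=0$ is $D$-special for $F\in S^q$, then $g^m$ divides $\Phi(j^sF)$.
\end{prop}

\begin{proof}
Let $\OO$ be the localization of $S$ at the prime ideal $Sg$. Since $\kk$ is perfect and $g$ is irreducible, some partial derivative of $g$ is non-zero. Its degree is less than that of $g$, so it is a unit of $\OO$. One of the polynomials $u_i$ of Definition \ref{def:special} is a unit as well. Using the corresponding version of $\Lambda$, we may assume that these units are $\partial g/\partial x_r$ and $u_q$.

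Define elements of $\OO[X]$ by
$$
h:=\frac{g(x+X)}{(\partial g/\partial x_r)(x)},\qquad v_i:=\frac{u_i(x+X)}{u_q(x)},\qquad G_i:=F_i(x+X).
$$
They satisfy \eqref{eq:normal} and the hypothesis of Lemma \ref{lemma:local}, and $t=h(0)$ generates $g\OO$. Moreover $G\bmod\m^{s+1}$ is the jet $j^sF$. Hence $\Phi(j^sF)=(\Phi\circ\Lambda)(\tau)$, with $\tau$ as in that lemma.

The conclusion of Proposition \ref{prop:existence} is an identity over $\Z$, so it remains true when the parameters are specialized in $\OO$. Every monomial of $\Phi\circ\Lambda$ has integer weight at least $m$, so its value at $\tau$ lies in $t^m\OO$. Thus $\Phi(j^sF)\in g^m\OO\cap S=g^mS$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $\delta:=\eps/(q+\eps)$. Since $r\geq2$, we have $B/(s+1)\geq(s+2)/2$. The right side of \eqref{eq:s} therefore grows at least exponentially in $s$, while the left side is a polynomial in $s$. Choose $s$ for which \eqref{eq:s} holds, and take $\Phi$ from Proposition \ref{prop:existence}. Neither choice involves $\kk$ or $n$.

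Assume $\Phi(j^sF)\neq0$, and let $g_1,\dots,g_N$ define distinct $D$-special hypersurfaces. By Proposition \ref{prop:divisibility}, $(g_1\cdots g_N)^m$ divides $\Phi(j^sF)$. Now \eqref{eq:degree} gives
$$
\sum_{i=1}^N\deg g_i\leq\frac{Mn}{(1-\delta)B}=\frac{qn}{1-\delta}=(q+\eps)n.
$$
This holds for every finite family of such hypersurfaces, so it holds for $\sigma_D(F)$.
\qed

\begin{remark}
For $r=2$ and fixed $q,D$, condition \eqref{eq:s} can be met with $s=O(\eps^{-2}\log(1/\eps))$ as $\eps\to0$. The hypothesis $r\geq2$ is necessary: if $r=1$ and $q\geq2$, every point is $1$-special for every $F$.
\end{remark}

\begin{prop}
\label{prop:optimal}
Let $\Phi$ be any non-zero polynomial over $\kk$ in the entries of an $s$-jet. For every $n\geq s$ there is $F\in S^q$, with components of degree at most $n$, such that $\Phi(j^sF)\neq0$ and $\sigma_1(F)\geq q(n-s)$.
\end{prop}

\begin{proof}
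Choose $q(n-s)$ distinct hyperplanes that miss the origin, and divide them into $q$ groups of equal size. Let $f_i$ be the product of the equations in the $i$-th group, and put $F_i:=a_if_i$ with $\deg a_i\leq s$. All the chosen hyperplanes are $1$-special for $F$. Since $f_i(0)\neq0$, a suitable choice of the $a_i$ gives $F$ any prescribed $s$-jet at the origin. We prescribe one at which $\Phi$ does not vanish.
\end{proof}

\section{Invariant lines and related configurations}
\label{sec:lines}

\subsection{Proof of Theorem \ref{thm:plane}}
Let $s$ and $\Phi$ be given by Theorem \ref{thm:main} for $r=q=2$, $D=1$ and $\eps/2$. We have to turn $\Phi$ into an equation for the slope alone.

Identify $s$-jets with polynomials of degree at most $s$. Integer points are Zariski dense, so there is such a polynomial $P_0$, with integer coefficients and $P_0(0)\neq0$, for which $\Phi(P_0,\cdot)$ is not identically zero. Set
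$$
\Psi_1(\pi):=\Phi(P_0,\ P_0\pi\bmod\m^{s+1}).
$$
Multiplication by $P_0$ is invertible on $s$-jets over $\Q$, hence $\Psi_1\neq0$.

Fix an integer $n_0\geq s(4+\eps)/\eps$. Let $\theta=P\partial_x+Q\partial_y$ have degree $n\geq n_0$, slope $p$, and more than $(2+\eps)n$ invariant lines. At a point $z$ with $P(z)\neq0$, choose a polynomial $a$ of degree at most $s$ such that the $s$-jet of $aP$ at $z$ is $P_0$. The field $a\theta$ has degree at most $n+s$, and the invariant lines of $\theta$ are invariant for it. By the choice of $n_0$,
$$
(2+\eps)n\geq(2+\eps/2)(n+s).
$$
So Theorem \ref{thm:main} forces $\Phi(j^s(aP,aQ))=0$. Evaluating at $z$ gives $\Psi_1(j^sp(z))=0$. The points $z$ are dense, so $\Psi_1(j^sp)=0$.

It remains to treat the degrees $n<n_0$. A pair $(P,Q)$ of such degree has $n_0(n_0+1)$ coefficients, and the Taylor coefficients of $Q/P$ at the origin are polynomials over $\Z$ in these and in $1/P(0)$. Choose $s'\geq s$ with $\binom{s'+2}{2}>n_0(n_0+1)$. The entries of the $s'$-jet are then algebraically dependent over $\Q$. Let $\Psi_2\neq0$ be a relation among them with integer coefficients. Translations preserve degrees, so the relation holds at every point where $P\neq0$. The product $\Psi:=\Psi_1\Psi_2$, of order at most $s'$, has the required property.
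\qed

\subsection{Proof of Theorem \ref{thm:dense}}
Take $s$ and $\Phi$ from Theorem \ref{thm:main}, with $q=r$ and $D=1$. Let $\mathcal U$ consist of the vector fields whose $s$-jet at the centre of $\Omega$ is not a zero of $\Phi$. This set is open. It is dense, because adding a small polynomial field moves that jet to any nearby value. The upper bound is then Theorem \ref{thm:main}.

Let $\mathcal W\subset\mathcal U$ be open and non-empty. Polynomials are dense in $C^s(\Omega)$, so $\mathcal W$ contains a polynomial field $\sum_ia_i\partial_{x_i}$, say of degree $c$. For $n\geq c$ consider
$$
\theta_\rho:=\sum_{i=1}^ra_i\prod_{j=1}^{n-c}\Big(1-\frac{x_i}{j\rho}\Big)\partial_{x_i}.
$$
It has degree at most $n$, and it lies in $\mathcal W$ when $\rho>0$ is large. The $r(n-c)$ hyperplanes $x_i=j\rho$ are invariant for it.
\qed

\begin{corollary}
\label{cor:limit}
Let $\theta_k$ be complex plane vector fields of degrees $n_k\geq1$, with $N_k$ invariant lines. Assume that their slopes are holomorphic on a fixed ball and converge uniformly there to a function $p$. If $p$ satisfies no non-trivial algebraic partial differential equation, then $\limsup_kN_k/n_k\leq2$.
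\end{corollary}

\begin{proof}
Given $\eps>0$, take $\Psi$ from Theorem \ref{thm:plane}. There is an interior point of the ball at which $\Psi(j^sp)$ is not zero. The jets of the slopes converge at that point, so $N_k\leq(2+\eps)n_k$ for all large $k$.
\end{proof}

The next example shows that exceptional vector fields do occur.

\begin{example}
\label{ex:fermat}
For $n\geq2$, the field $(x^n-x)\partial_x+(y^n-y)\partial_y$ has the $3n-1$ invariant complex lines
$$
xy(x^{n-1}-1)(y^{n-1}-1)(x^{n-1}-y^{n-1})=0.
$$
So for $\eps<1/2$ all the functions $(y^n-y)/(x^n-x)$ solve $\Psi=0$. The same holds for the slope of a real quintic field with $14$ invariant lines, as in Theorem \ref{thm:AGL}.
\end{example}

\subsection{Blocking sets}
Theorem \ref{thm:main} also applies over finite fields. A \emph{$k$-fold blocking set} in $\PP^2(\FF_\ell)$ is a set of points that meets every line at least $k$ times. For $\ell$ prime, the classical bounds of Blokhuis \cite{Bl} for $k=1$ and of Ball \cite{Ba} for fixed $k\geq2$ are of order $(k+\frac12)\ell$, for non-trivial sets. We use the polynomial expansion that underlies those bounds.

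Dualize the set and discard the line at infinity, if it occurs. This leaves $N$ affine lines that cover each point of $\FF_\ell^2$ at least $k$ times. Let $f$ be the product of their equations, and put $\xi:=x^\ell-x$ and $\eta:=y^\ell-y$. Repeated division gives $f=\sum f_{ij}\xi^i\eta^j$, where $f_{ij}$ has degree less than $\ell$ in each variable and total degree at most $N-(i+j)\ell$.

Since $\xi,\eta$ are local coordinates at each point of $\FF_\ell^2$, induction on $i+j$ shows that the $f_{ij}$ with $i+j<k$ vanish on $\FF_\ell^2$, and hence are zero. Grouping the remaining terms, we obtain
\begin{equation}
\label{eq:redei}
f=\sum_{j=0}^kF_j\,\xi^{k-j}\eta^j,\qquad\deg F_j\leq N-k\ell.
\end{equation}

\begin{corollary}
\label{cor:blocking}
Let $s$ and $\Phi$ be given by Theorem \ref{thm:main} for $r=2$, $q=k+1$, $D=1$ and $\eps$. For every prime power $\ell$ and every $k$-fold blocking set with fewer than $(k+1-\eps)\ell$ points, the polynomials in \eqref{eq:redei} satisfy $\Phi(j^s(F_0,\dots,F_k))=0$.
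\end{corollary}

\begin{proof}
Parametrize one of the $N$ lines as $(x_0+a\lambda,\,y_0+b\lambda)$, with $x_0,y_0,a,b\in\FF_\ell$. On this line $f=0$ and $(\xi,\eta)=(\lambda^\ell-\lambda)(a,b)$. By \eqref{eq:redei}, the polynomial $\sum_ja^{k-j}b^jF_j$ vanishes on it identically, so the line is $1$-special.

If $\Phi(j^s(F_0,\dots,F_k))\neq0$, Theorem \ref{thm:main} gives $N\leq(k+1+\eps)(N-k\ell)$. Then
$$
N\geq k\ell+\frac{k\ell}{k+\eps}\geq(k+1-\eps)\ell,
$$
which contradicts the hypothesis.
\end{proof}

\end{document}
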